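\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent\textbf{Proof}: }

\begin{document}

\title[Liouville theorems in an infinite layer]
{Liouville theorems in an infinite layer for the time-dependent
Navier--Stokes and Boussinesq systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Rayleigh--B\'enard convection between two infinite rigid
plates has a nonzero bounded ancient solution whose pressure grows at most
like $|x|^{\alpha}$, $\alpha<1$. This happens exactly when the Rayleigh
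number is strictly above its critical value. No periodicity, decay, symmetry
or smallness of the flow is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\R^2\times(0,1)$. We study bounded solutions $V=(u,\theta)$ of
\begin{equation}\label{eq:B}
\left.\begin{aligned}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p&=\lambda\theta e_3\\
\sigma(\partial_t\theta+u\cdot\nabla\theta)-\Delta\theta&=\lambda u_3\\
\dv u&=0
\end{aligned}\right\}\ \text{in }\Omega\times(-\infty,0),
\qquad V|_{\partial\Omega}=0 .
\end{equation}
Here $\theta$ is the deviation of the temperature from the conduction
profile, $\sigma>0$ is the Prandtl number, and $\lambda\ge0$ is the square
root of the Rayleigh number. The Navier--Stokes equations are the case
$\lambda=0$, $\theta=0$. Let $\lambda_c$ be the threshold of linear
instability ($\lambda_c^2\approx1708$). If the pressure grows at most like
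$|x|^\alpha$ for some $\alpha<1$, the outcome is
\[
\left\{\begin{array}{ll}
V\equiv0&\text{if }0\le\lambda\le\lambda_c,\\
V\text{ can be nonzero}&\text{if }\lambda>\lambda_c.
\end{array}\right.
\]
Some condition on the pressure is needed, since a linear pressure drives a
Poiseuille flow. We use the following class of solutions.

\begin{definition}
A bounded ancient solution is a pair $(V,p)$ that satisfies \eqref{eq:B} in
the sense of distributions and traces, with
$V\in L^\infty(\Omega\times(-\infty,0))$ and
$\nabla V,\,p\in L^2(\Omega_R\times(-T,0))$ for all $R,T>0$. Here
$x=(x',x_3)$ and $\Omega_R=\{x\in\Omega:|x'|<R\}$. For such a pair we put
\[
\Pi(R)=\sup_{s\le0}R^{-2}\|p\|_{L^2(\Omega_R\times(s-1,s))}.
\]
\end{definition}

The number $\Pi(R)$ measures the mean pressure gradient at scale $R$. If
$p=-f\cdot x'$, it is a constant multiple of $|f|$. If
$|p|\le C(1+|x|)^\alpha$ with $\alpha\ge0$, it is $O(R^{\alpha-1})$.

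\begin{theorem}\label{th:main}
Let $\sigma>0$ and $\lambda\ge0$.
\begin{enumerate}
\item[(i)] Let $\lambda<\lambda_c$. For every $M$ there is
$\varepsilon_0=\varepsilon_0(M,\lambda,\sigma)>0$ such that each bounded
ancient solution with $\|V\|_{L^\infty}\le M$ and
$\limsup_{R\to\infty}\Pi(R)<\varepsilon_0$ is a shear flow:
\begin{equation}\label{eq:shear}
u=(U(x_3,t),0),\qquad\theta=0,\qquad p=-f(t)\cdot x'+b(t).
\end{equation}
If $\Pi(R)\to0$, then $V=0$.
\item[(ii)] Let $\lambda=\lambda_c$. Each bounded ancient solution with
$\Pi(R)=O(R^{-\delta})$ for some $\delta>0$ has $V=0$.
\item[(iii)] Let $\lambda>\lambda_c$. There is a bounded ancient solution with
$V\ne0$ and $\Pi(R)=O(R^{-1})$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:stab}
Let $\lambda\le\lambda_c$, and let $(V,p)$ be a bounded solution, in the same
sense, on $\Omega\times(0,\infty)$. Suppose that for some $C,\delta>0$ we have
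$\|p\|_{L^2(\Omega_R\times(s-1,s))}\le CR^{2-\delta}$ for all $R,s\ge1$.
Then $V(t)\to0$ in $L^2(\Omega_R)$ as $t\to\infty$, for every $R$.
\end{corollary}

\noindent\textbf{Remarks}: The new statements are (i) and (ii). Part (iii) is
a standard consequence of linear instability, and it shows that the range of
$\lambda$ is optimal. The flows \eqref{eq:shear} do occur: for bounded $f$,
solve $\partial_tU-\partial_3^2U=f(t)$ with $U=0$ at $x_3=0,1$. A suitably
normalized pressure in $L^\infty_t(BMO)$ has $\Pi(R)=O(R^{-1}\log R)$, so the
theorem covers the pressure class usually attached to mild solutions. We do
not know whether $\Pi(R)\to0$ suffices in (ii), and we prove nothing about
flows driven by a large pressure gradient.

\medskip

That there is no convection below the linear threshold is a classical
principle, due to Ukhovskii and Yudovich \cite{UY}, Sani \cite{Sani} and
Joseph \cite{J}; see also \cite{GH}. It rests on the global energy identity,
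so it needs a bounded container, periodicity, decay, or some other hypothesis
that removes the lateral flux of energy. In an infinite layer a bounded flow
might be fed from infinity. The pressure carries energy over long distances,
and at $\lambda=\lambda_c$ there is not even a spectral gap to absorb it.
Weighted energy estimates for non-decaying flows were developed by Galdi and
Rionero \cite{GR} and, in a two-dimensional strip, by Zelik \cite{Z}. To our
knowledge it was not known whether the principle holds up to $\lambda_c$ for
general bounded flows in three dimensions.

For $\lambda=0$ the question is the analogue in a slab of the Liouville
problem for bounded ancient Navier--Stokes flows, posed in \cite{KNSS} for the
whole space and in \cite{SS} for the half-space. The corresponding linear
result is due to Jia, Seregin and \v{S}ver\'ak \cite{JSS}: bounded ancient
Stokes flows in a half-space are shear flows. The nonlinear theorems
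\cite{GHM,Se} in the half-plane assume finite energy, or decay in time and a
sign of the vorticity. In the slab, the results we know concern steady flows.
Such a flow vanishes if its Dirichlet integral is finite \cite{CPZZ}, if it
decays in a suitable integral sense \cite{T}, or if its Dirichlet integral
grows more slowly than a certain small power of $R$ \cite{BGWX}. It is a
Poiseuille flow if $\|u\|_{L^\infty}$ is below an explicit constant
\cite{BGWX}. Part (i) allows time dependence and any bound on the velocity,
and puts the smallness on the mean pressure gradient instead.

Section 2 contains weighted estimates for the linearized system. Section 3
treats $\lambda<\lambda_c$ by comparing the flow with its own low frequencies.
Section 4 treats $\lambda=\lambda_c$, which is the hardest case. Two facts
replace the spectral gap there: marginal modes transport heat, and their
vertical flux of horizontal momentum is a horizontal divergence. Both are
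familiar from formal weakly nonlinear theory \cite{MV,SZ}, and we turn them
into inequalities for solutions of any size. Section 5 proves (iii) and the
corollary.

\medskip
\noindent\textbf{Notation}. A prime marks horizontal components or
derivatives. Convolutions and Fourier multipliers act in $x'$, and
$\bar q=\int_0^1q\,dx_3$. We write $|g|_\perp(x',t)$ for the norm of
$g(x',\cdot,t)$ in $L^2(0,1)$, and
\[
N=u\cdot\nabla V,\qquad m=\operatorname{diag}(1,1,1,\sigma),\qquad
JY=(0,0,Y_4,Y_3).
\]
For $\xi\in\R^2$ and $Y\in H^1_0(0,1;\C^4)$ let
\[
D_\xi(Y)=\int_0^1\bigl(|\partial_3Y|^2+|\xi|^2|Y|^2
-2\lambda\operatorname{Re}Y_3\overline{Y_4}\bigr)dx_3,\qquad
\dv_\xi Y=i\xi_1Y_1+i\xi_2Y_2+\partial_3Y_3 .
\]
Then $\lambda_c$ is the largest $\lambda$ such that $D_\xi(Y)\ge0$ for all
$\xi$ and all $Y$ with $\dv_\xi Y=0$. A \emph{null vector} at $\xi$ is a
$Y\neq0$ with $\dv_\xi Y=0$ and $D_\xi(Y)=0$. There are none if
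$\lambda<\lambda_c$. Positive constants $c,C$ may depend on $\lambda$,
$\sigma$ and a bound $M$ for $\|V\|_{L^\infty}$, and in Section 4 also on the
assumed bound for $\Pi$. They never depend on the parameters $R,L,K,\kappa$
below. We write $C_K$ when dependence on $K$ is allowed.

\section{Some auxiliary lemmas}

For $R\ge1$ and $0<\kappa\le1$, let $\chi_R(x')=(1+|x'|^2/R^2)^{-2}$ and
\[
|g|_R^2=\frac1{R^2}\int_\Omega\chi_R^2|g|^2dx,\qquad
\|g\|_R^2=\kappa\int_{-\infty}^0e^{2\kappa t}|g(t)|_R^2\,dt,\qquad
[g]_R=\sup_{r\ge R}\|g\|_r .
\]
These are averages, so $\|1\|_R$ is an absolute constant. We also set
\[
\langle G,Y\rangle_R=\frac{\kappa}{R^2}\int_{-\infty}^0\int_\Omega
e^{2\kappa t}\chi_R^2\,mG\cdot Y\,dxdt,\qquad
\pi_R(q)=\frac1R\inf_{b=b(t)}\|q-b\|_R .
\]
Note that $\|g\|_R\le(r/R)\|g\|_r$ for $r\ge R$, and that
$|g|_\perp\le\sup_{x_3}|g|\le|\partial_3g|_\perp$ if $g$ vanishes on
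$\partial\Omega$. The weight satisfies
\begin{equation}\label{eq:weight}
|\nabla\chi_R|\le CR^{-1}\chi_R,\qquad
\chi_R(x'+y)\le C(1+|y|/R)^4\chi_R(x').
\end{equation}
Hence, if $P$ is a multiplier whose symbol is smooth, compactly supported and
takes values in the bounded operators on $L^2(0,1;\C^4)$, then
\begin{equation}\label{eq:comm}
\|P(\chi_Rg)-\chi_RPg\|_{L^2(\Omega)}\le CR^{-1}\|\chi_Rg\|_{L^2(\Omega)}.
\end{equation}

We call $\Gamma$ a \emph{kernel of size $L$} if
$|\Gamma(y)|\le CL^{-2}(1+|y|/L)^{-20}$. Fix a smooth radial $\phi$ with
$\phi(\xi)=1$ for $|\xi|\le1$ and $\phi(\xi)=0$ for $|\xi|\ge2$. Let $S_L$ be
the multiplier with symbol $\phi(L\xi)$, and let $T_L=S_L-S_{2L}$. The
operators $S_L$, $T_L$ and $L\nabla'S_L$ have kernels of size $L$, and
\[
S_{2L}(I-S_L)=0,\qquad S_{4L}T_L=0,\qquad S_{L/2}T_L=T_L .
\]

\begin{lemma}\label{lm:conv}
Let $\Gamma$ be a kernel of size $L\ge1$.
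\begin{enumerate}
\item[(a)] $|\Gamma*g|_R\le C|g|_{\max(R,L)}$.
\item[(b)] If $L\le R$ and $\rho=R+|x'|$, then
$\bigl(|\Gamma|*|g|_\perp^2\bigr)(x')\le C(\rho/L)^2|g|_\rho^2$.
\item[(c)] If $L\ge R$, $L\nabla\Gamma$ is also a kernel of size $L$, and $g$
does not depend on $x_3$, then $\pi_R(\Gamma*g)\le CL^{-1}\|g\|_L$.
\end{enumerate}
\end{lemma}

\pf For $L\le R$, part (a) follows from \eqref{eq:weight} and Minkowski's
inequality. In (b) we have $1+|y|/\rho\le2+|x'-y|/L$, and so
$|\Gamma(x'-y)|\le CL^{-2}\chi_\rho(y)^2$.

Now let $L\ge R$. On $|x'|\ge L$ we have $\chi_R\le C(R/L)^4\chi_L$, so this
region contributes at most $C(R/L)^3|g|_L$ to $|\Gamma*g|_R$. On $|x'|\le L$,
part (b) gives $|\Gamma*g|_\perp\le C|g|_L$, which proves (a). In case (c) it
also gives $|\Gamma*g(x')-\Gamma*g(0)|\le C|x'|L^{-1}|g|_L$ there, and we take
$b(t)=\Gamma*g(0,t)$. \qed

\medskip

The linearized system for $Z=(v,\vartheta)$ is
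\begin{equation}\label{eq:lin}
m\partial_tZ-\Delta Z-\lambda JZ+(\nabla q,0)=-mG,\qquad\dv v=0,\qquad
Z|_{\partial\Omega}=0 .
\end{equation}
A solution $(Z,q,G)$ on $\Omega\times(-\infty,0)$ is \emph{admissible} if
$\|\nabla Z\|_1$, $\|q\|_1$ and $\|G\|_1$ are finite. In that case
$e^{\kappa t}\chi_RZ$ lies in $L^2_tH^1_0$ and its time derivative lies in
$L^2_tH^{-1}$. So it is continuous in $L^2$ up to $t=0$, and the usual energy
identities hold. Horizontal convolutions with Schwartz kernels preserve
admissibility.

Let $(V,p)$ be a bounded ancient solution with $\Pi$ bounded on $[1,\infty)$.
Test \eqref{eq:B} with $V$ times a cutoff that equals $1$ on
$\Omega_R\times(s-1,s)$ and vanishes for $|x'|\ge2R$ or $t\le s-2$. This gives
\begin{equation}\label{eq:crude}
\int_{s-1}^s\int_{\Omega_R}|\nabla V|^2dxdt\le CR^2(1+\Pi(2R)).
\end{equation}
Summing over dyadic annuli and unit time intervals, we find that
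$[\nabla V]_1$ and $[N]_1$ are bounded uniformly in $\kappa$, and that
\begin{equation}\label{eq:pR}
\|p\|_R\le CR\sup_{r\ge R}\Pi(r).
\end{equation}
Thus $(V,p,N)$ is admissible. Integration by parts also shows that
\begin{equation}\label{eq:transport}
|\langle u\cdot\nabla Y,Y\rangle_R|\le CR^{-1}\bigl\||u||Y|\bigr\|_R\|Y\|_R .
\end{equation}

\begin{lemma}\label{lm:pressure}
Let $(Z,q,G)$ be admissible, let $1\le L\le R$, and put
$H=\|G\|_R+\|\nabla Z\|_R+\pi_R(q)$. Then
\[
\|\partial_tZ\|_R+\sqrt\kappa\,|\nabla Z(0)|_R\le CH,\qquad
\|q-S_L\bar q\|_R\le CLH .
\]
\end{lemma}

\pf As in \cite[Lemma 2.1]{JSS}, mollify in $t$ with a kernel that only sees
the past. The result solves \eqref{eq:lin} for all $t<0$ and may be tested
with $e^{2\kappa t}\chi^2\partial_tZ$, where $\chi=\chi_R$. For any $b(t)$
with $\|b\|_R<\infty$ we obtain
\begin{multline*}
\iint e^{2\kappa t}\chi^2m\partial_tZ\cdot\partial_tZ
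+\frac12\int\chi^2|\nabla Z(0)|^2
=\iint e^{2\kappa t}\Bigl(\kappa\chi^2|\nabla Z|^2
-2\chi(\nabla\chi\cdot\nabla Z)\cdot\partial_tZ\\
+2(q-b)\chi\nabla\chi\cdot\partial_tv
+\chi^2(\lambda JZ-mG)\cdot\partial_tZ\Bigr).
\end{multline*}
Young's inequality gives the first estimate, and it persists when the
mollification is removed.

Let $E=|G|+|\partial_tZ|+|\nabla Z|$, so that $\|E\|_R\le CH$. Let $\mathcal B$
be a square of side $3$ times $(0,1)$. Ne\v{c}as' inequality
$\inf_{a\in\R}\|q-a\|_{L^2(\mathcal B)}\le C\|\nabla q\|_{H^{-1}(\mathcal B)}$
(see \cite[Lemma 2.2]{T}) and \eqref{eq:lin} give
$\inf_a\|q-a\|_{L^2(\mathcal B)}\le C\|E\|_{L^2(\mathcal B)}$. Summing over
boxes centered at lattice points, we get $\|q-\bar q\|_R\le CH$ and
$\|\bar q(\cdot+y)-\bar q\|_R\le CH$ for $|y|\le1$. A general shift is a sum
of at most $1+|y|$ such shifts, so by \eqref{eq:weight}
\[
\|\bar q(\cdot+y)-\bar q\|_R\le C(1+|y|)(1+|y|/R)^4H .
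\]
Integrating against the kernel of $S_L$, which has integral $1$, gives the
second estimate. \qed

\medskip

In the next lemma $\lambda\le\lambda_c$, and $A_0$ is a fixed multiplier as in
\eqref{eq:comm} such that $A_0(\xi)Y\ne0$ whenever $Y$ is a null vector at
$\xi$. If $\lambda<\lambda_c$ we take $A_0=0$.

\begin{lemma}\label{lm:energy}
There are $\kappa_*\in(0,1]$ and $K_*\ge1$ with the following property. Let
$\kappa\le\kappa_*$, $R\ge K_*$, and let $(Z,q,G)$ be admissible with
$A_0Z=0$. Then
\begin{equation}\label{eq:E}
c\bigl(\kappa|Z(0)|_R^2+\|\nabla Z\|_R^2\bigr)\le
C\pi_R(q)^2-\langle G,Z\rangle_R .
\end{equation}
If moreover $S_Lq=0$ for some $L\ge1$ with $R\ge K_*L$, then
\begin{equation}\label{eq:H}
\|\nabla Z\|_R+L^{-1}\|q\|_R\le C\|G\|_R .
\end{equation}
\end{lemma}

\pf We first claim that for all $\xi$ and all $Y\in H^1_0(0,1;\C^4)$,
\begin{equation}\label{eq:coerc}
D_\xi(Y)+C|\dv_\xi Y|_\perp^2+C|A_0(\xi)Y|_\perp^2\ge
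c\bigl(|\partial_3Y|_\perp^2+|\xi|^2|Y|_\perp^2\bigr).
\end{equation}
If not, it fails with $C=n$, $c=1/n$ for some $\xi_n,Y_n$, normalized so that
the last bracket equals $1$. Then
$2\lambda\operatorname{Re}\int Y_{n,3}\overline{Y_{n,4}}\ge1-1/n$. Hence
$|Y_n|_\perp$ is bounded below and $\xi_n$ is bounded. Along a subsequence
$\xi_n\to\xi$, and $Y_n\to Y\neq0$ weakly in $H^1_0$ and strongly in $L^2$.
The limit has $\dv_\xi Y=0$, $D_\xi(Y)\le0$ and $A_0(\xi)Y=0$. It is therefore
a null vector annihilated by $A_0(\xi)$, a contradiction.

Let $D(Y)=\int_\Omega(|\nabla Y|^2-2\lambda Y_3Y_4)$ and $\chi=\chi_R$.
Testing \eqref{eq:lin} with $e^{2\kappa t}\chi^2Z$ gives
\begin{multline*}
\frac12\int\chi^2mZ(0)\cdot Z(0)+\int_{-\infty}^0e^{2\kappa t}D(\chi Z)\,dt\\
=\iint e^{2\kappa t}\Bigl(\kappa\chi^2mZ\cdot Z+|\nabla\chi|^2|Z|^2
+2(q-b)\chi\,v\cdot\nabla\chi-\chi^2mG\cdot Z\Bigr).
\end{multline*}
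Both $\dv(\chi v)$ and $A_0(\chi Z)$ are bounded in $L^2$ by
$CR^{-1}\|\chi Z\|_{L^2}$, the latter by \eqref{eq:comm}. So
\eqref{eq:coerc} and Plancherel's theorem give
$D(\chi Z)\ge c\|\chi\nabla Z\|_{L^2}^2$ for large $R$. For small $\kappa$ and
large $R$ this yields \eqref{eq:E}.

In particular $\|\nabla Z\|_R\le C(\|G\|_R+R^{-1}\|q\|_R)$. If $S_Lq=0$, then
Lemma \ref{lm:pressure} gives $\|q\|_R\le CL(\|G\|_R+R^{-1}\|q\|_R)$. For
$R/L$ large the last term is absorbed, and \eqref{eq:H} follows. \qed

\medskip

We choose $\kappa_*$ and $K_*$ so that they work both for the given $\lambda$
and for $\lambda=0$.

\section{The case $\lambda<\lambda_c$}

We prove Theorem \ref{th:main}(i). Fix $\kappa=\kappa_*$, and suppose that
$\Pi(R)\le\varepsilon$ for $R\ge R_0$. We may assume $R_0$ is large. The goal
is to show that the nonlinear term $N$ vanishes.

\medskip
\noindent 1. \emph{The flow is small on average.} For $R\ge R_0$, the
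estimates \eqref{eq:E}, \eqref{eq:pR} and \eqref{eq:transport} give
$\|\nabla V\|_R\le C\varepsilon$. Since $|N|\le C|\nabla V|$, Lemma
\ref{lm:pressure} gives $|\nabla V(0)|_R\le C\varepsilon$. The hypotheses are
inherited by backward time translates, so
\begin{equation}\label{eq:small}
|\nabla V(t)|_R\le C\varepsilon\qquad\text{for }t\le0,\ R\ge R_0 .
\end{equation}

Let $K\ge4K_*$ and $R_1\ge\max(R_0,K^2)$, and put
$\mathcal N=[N]_{R_1}<\infty$. Given $R\ge R_1$, set $L=R/K$ and write
$g^\flat=S_Lg$ and $g^\sharp=g-g^\flat$.

\medskip
\noindent 2. \emph{Horizontal derivatives are controlled by $\mathcal N$.}
Apply \eqref{eq:H} to $(V^\sharp,p^\sharp,N^\sharp)$, with $2L$ in place of
$L$. This gives
\begin{equation}\label{eq:sharp}
\|\nabla V^\sharp\|_R\le C\mathcal N,\qquad
\pi_R(p^\sharp)\le CK^{-1}\mathcal N .
\end{equation}
For $j\ge0$ let $\ell=2^jL$ and $r=2^jR$. In the same way \eqref{eq:H} gives
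$\|T_\ell V\|_r\le C\mathcal N$. Since $r/K\le\max(R,\ell)\le r$, Lemma
\ref{lm:conv}(a) yields
\[
\|\nabla'T_\ell V\|_R=\|\nabla'S_{\ell/2}T_\ell V\|_R
\le CK\ell^{-1}\mathcal N .
\]
As $V$ is bounded, $\nabla'S_\ell V\to0$ uniformly when $\ell\to\infty$. We
can therefore sum over $j$, and obtain
\begin{equation}\label{eq:flat}
\|\nabla'V^\flat\|_R\le CK^2R^{-1}\mathcal N .
\end{equation}
Estimates \eqref{eq:sharp} and \eqref{eq:flat} hold for every
$R\ge R_1\ge K^2$. Hence
\begin{equation}\label{eq:hor}
[\nabla'V]_{R_1}\le C\mathcal N .
\end{equation}

\medskip
\noindent 3. \emph{The coupling to low frequencies is small.} From
$\partial_3u_3=-\dv'u'$ we get $\sup_{x_3}|u_3|\le C|\nabla'V|_\perp$. Writing
$N=u'\cdot\nabla'V+u_3\partial_3V$, we see that
\[
|N|_\perp\le C|\nabla V|_\perp|\nabla'V|_\perp .
\]
Let $\rho=R+|x'|$. By the Cauchy--Schwarz inequality, Lemma \ref{lm:conv}(b)
and \eqref{eq:small},
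\[
|N^\flat|_\perp(x',t)\le C\varepsilon(\rho/L)^2|\nabla'V(t)|_\rho,\qquad
|u_3\partial_3V^\flat|_\perp\le C\varepsilon(\rho/L)|\nabla'V|_\perp .
\]
Square the first bound, integrate in $t$ using \eqref{eq:hor}, and then use
$R^{-2}\int\chi_R^2(\rho/R)^4dx'\le C$. For the second bound use
\eqref{eq:hor} and
$\chi_R^2(\rho/R)^2\le C\sum_{j\ge0}2^{-6j}\chi_{2^jR}^2$. Together with
\eqref{eq:flat}, this gives
\begin{equation}\label{eq:coupling}
\|N^\flat\|_R+\|u\cdot\nabla V^\flat\|_R\le
CK^2(\varepsilon+R_1^{-1})\,\mathcal N .
\end{equation}

\medskip
\noindent 4. \emph{Conclusion.} Apply \eqref{eq:E} to $V^\sharp$, now writing
\[
N^\sharp=u\cdot\nabla V^\sharp+u\cdot\nabla V^\flat-N^\flat .
\]
By \eqref{eq:transport} the first term contributes at most
$CR^{-1}\|V^\sharp\|_R^2$, which is absorbed. So \eqref{eq:sharp} and
\eqref{eq:coupling} give
\[
\|\nabla V^\sharp\|_R\le C(K^{-1}+K^2\varepsilon+K^2R_1^{-1})\,\mathcal N .
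\]
Since $|N|\le C|\nabla V^\sharp|+|u\cdot\nabla V^\flat|$, the same bound holds
for $\|N\|_R$. Taking the supremum over $R\ge R_1$,
\[
\mathcal N\le C(K^{-1}+K^2\varepsilon+K^2R_1^{-1})\,\mathcal N,
\qquad C=C(M,\lambda,\sigma).
\]
Choose first $K$, then $\varepsilon=\varepsilon_0$, and finally $R_1$, so that
the factor is less than $1$. Then $\mathcal N=0$, and $\nabla'V=0$ by
\eqref{eq:hor}.

It follows that $u_3=0$. Then $\theta$ is a bounded ancient solution of the
heat equation on $(0,1)$ with zero boundary values, so $\theta=0$. The
momentum equation now says that $\partial_3p=0$ and that $\nabla'p$ is
independent of $x'$. This is \eqref{eq:shear}. Finally,
$\Pi(R)\ge c\|f\|_{L^2(s-1,s)}$ for all $R$ and $s$. If $\Pi(R)\to0$, then
$f=0$, and $U=0$ for the same reason as $\theta$. \qed

\section{The case $\lambda=\lambda_c$}

Throughout this section $\lambda=\lambda_c$, and $(V,p)$ is a bounded ancient
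solution with $\Pi(R)\le CR^{-\delta}$ for $R\ge1$, where $0<\delta\le1$. We
begin by separating the marginal modes from the rest.

Let $\Sigma$ be the set of $\xi$ at which a null vector exists. It is rotation
invariant, and it is compact by the limiting argument used for
\eqref{eq:coerc}. It does not contain $0$, because $\dv_0Y=0$ forces $Y_3=0$.
The following facts are classical (see \cite{Y,R}); we recall the short proof.

\begin{lemma}\label{lm:modes}
There is a finite union $\mathcal U\supset\Sigma$ of open annuli, with
$0\notin\overline{\mathcal U}$, and there are $\mu(\xi)\ge0$, $\varpi_\xi(x_3)$
and
\[
\Phi_\xi=\bigl(i\xi|\xi|^{-2}\partial_3w_{\xi},\,w_{\xi},\,\vartheta_{\xi}\bigr)
\in H^1_0(0,1;\C^4),\qquad \int_0^1m\Phi_\xi\cdot\overline{\Phi_\xi}=1,
\]
all smooth on $\overline{\mathcal U}\times[0,1]$, such that
\[
(|\xi|^2-\partial_3^2-\lambda J)\Phi_\xi
+(i\xi\varpi_\xi,\partial_3\varpi_\xi,0)=\mu(\xi)\,m\Phi_\xi .
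\]
The functions $\mu,w,\vartheta$ are real and radial in $\xi$, and
$\int_0^1w_\xi\vartheta_\xi\ge c$ on $\mathcal U$. For $\xi\in\Sigma$, every
null vector is a multiple of $\Phi_\xi$.
\end{lemma}

\pf Let $k=|\xi|>0$. A vector with $\dv_\xi Y=0$ is the sum of
$(i\xi k^{-2}\partial_3w,w,\vartheta)$, where
$(w,\vartheta)\in H^2_0\times H^1_0$, and a horizontal field perpendicular to
$\xi$. The two parts decouple in $D_\xi$, and $D_\xi$ is positive definite on
the second. A null vector minimizes $D_\xi$, so it is of the first kind and
solves
\[
(\partial_3^2-k^2)^2w=\lambda k^2\vartheta,\qquad
(k^2-\partial_3^2)\vartheta=\lambda w .
\]
Let $\mathcal G_4$ and $\mathcal G_2$ be the clamped and the Dirichlet inverses
of these two operators. Then $(\lambda_ck)^{-2}$ is an eigenvalue of
$\mathcal G_2\mathcal G_4$. It is the largest positive one, by the definition
of $\lambda_c$.

The operator $\mathcal G_4$ preserves positivity. Indeed, let
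$w=\mathcal G_4g$ with $g\ge0$ continuous, and let $y=(\partial_3^2-k^2)w$.
Then $y$ has no positive interior maximum. At a negative minimum of $w$ we
would have $y>0$, hence $y>0$ from that point to one of the endpoints. The
zero Cauchy data of $w$ at that endpoint would then force $w>0$ at the
minimum, which is absurd. So $\mathcal G_2\mathcal G_4$ is strongly positive
on the $C^1$ functions vanishing at $0$ and $1$. By the Krein--Rutman theorem
its largest eigenvalue is simple.

In the variables $(w,\vartheta)$, the forms $D_\xi$ and
$\int mY\cdot\overline Y$ have real coefficients that are analytic in $k$.
The simple eigenvalue $0$ thus continues to a smooth lowest eigenvalue
$\mu\ge0$ near $\Sigma$, with a real eigenfunction. The function $\varpi_\xi$
is the Lagrange multiplier. On $\Sigma$ the equality $D_\xi(\Phi_\xi)=0$ gives
$\int w_\xi\vartheta_\xi>0$, and this persists nearby. \qed

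\medskip

For a real radial $\beta\in C_c^\infty(\mathcal U)$, let $P_\beta$ be the
multiplier with symbol
\[
Y\mapsto\beta(\xi)\Bigl(\int_0^1mY\cdot\overline{\Phi_\xi}\,dx_3\Bigr)\Phi_\xi .
\]
It is real, and symmetric for the inner product $\int_\Omega mY\cdot\tilde Y$.
Its kernel is Schwartz in $x'$, smooth in both vertical variables, and
vanishes when either of them is $0$ or $1$. Testing \eqref{eq:B} with this
kernel removes the pressure and gives
\begin{equation}\label{eq:Pbeta}
\partial_tP_\beta V+P_{\mu\beta}V=-P_\beta N .
\end{equation}
By Lemma \ref{lm:modes}, $(P_\beta V,q_\beta,P_\beta N)$ then solves
\eqref{eq:lin}. Here $q_\beta$ is the bounded function obtained by replacing
the last factor $\Phi_\xi$ in the symbol by $\varpi_\xi$.

Choose real radial $\zeta,\psi\in C_c^\infty(\mathcal U)$ with $\zeta=1$ on
$\Sigma$ and $\psi=\pi/2$ on the support of $\zeta$. Put
\[
A_0=P_\zeta,\qquad A=P_{\sin\psi},\qquad B=I-P_{1-\cos\psi}.
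\]
Then $A^2+B^2=I$ and $A_0B=0$. We write
\[
W=AV,\qquad Z=BV,\qquad V_c=AW,\qquad V_s=BZ,\qquad q=p-q_{1-\cos\psi}.
\]
Thus $V=V_c+V_s$, and we denote the velocity parts by $u_c$ and $u_s$. The
triple $(Z,q,BN)$ is admissible and $A_0Z=0$, so Lemma \ref{lm:energy} applies
to it. The fields $W,Z,V_c,\nabla V_c,V_s$ are bounded, and
\begin{equation}\label{eq:basic}
|\nabla V_s|_R\le C|\nabla Z|_R,\qquad \|q\|_R\le CR^{1-\delta}.
\end{equation}
Finally, set $F(x',t)=\sup_{x_3}(|V_c|+|\nabla V_c|)$.

The linear dissipation sees only $Z$. The next lemma shows that $Z$
nevertheless controls the square of the whole solution. The test profile in the
proof is a boundary layer profile of the kind used in the background method
\cite{DC}.

\begin{lemma}\label{lm:damp}
For $R\ge1$ and $0<\kappa\le1$,
\[
\bigl\||V|^2\bigr\|_R+\|N\|_R\le C\|\nabla Z\|_R,\qquad\text{and hence}\qquad
\|V\|_R^2\le C\|\nabla Z\|_R .
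\]
\end{lemma}

\pf Choose $\tau\in C^\infty[0,1]$ with $\tau(0)=\tau(1)=0$, such that
$1-\partial_3\tau$ is nonnegative and supported very close to $0$. This
function has integral $1$, and $w_\xi\vartheta_\xi$ vanishes at $x_3=0$. So
$\int_0^1(\partial_3\tau)w_\xi\vartheta_\xi\ge c$ on $\mathcal U$. Any
$Y\in L^2(0,1;\C^4)$ equals $A(\xi)^2Y+B(\xi)^2Y$, where the first term is a
multiple of $\Phi_\xi$, and is zero outside $\mathcal U$. By Young's
inequality and Plancherel's theorem,
\begin{equation}\label{eq:flux}
\int_\Omega(\partial_3\tau)Y_3Y_4\ge c\|Y\|_{L^2}^2-C\|BY\|_{L^2}^2
\qquad\text{for }Y\in L^2(\Omega;\R^4).
\end{equation}

Let $\eta_0$ be the convolution of $\chi_1$ with a nonzero, nonnegative
Schwartz function whose Fourier transform has compact support. Then $\eta_0$
is comparable to $\chi_1$, and $|\nabla\eta_0|+|\nabla^2\eta_0|\le C\eta_0$.
For $y\in\R^2$ and a large constant $\ell_0$, put
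$\eta(x')=\eta_0((x'-y)/\ell_0)$ and
\[
e(y,t)=\int_\Omega\eta^2|V|^2,\qquad
z(y,t)=\Bigl(\int_\Omega\eta^2|Z|^2\Bigr)^{1/2},\qquad
\Theta(y,t)=\int_\Omega\eta^2\tau\theta .
\]
The temperature equation gives
\[
\partial_t\Theta=\int\eta^2(\partial_3\tau)u_3\theta
+\int\tau\theta\,u\cdot\nabla\eta^2
+\frac1\sigma\int\bigl(\theta\Delta(\eta^2\tau)+\lambda u_3\eta^2\tau\bigr).
\]
Apply \eqref{eq:flux} to $Y=\eta V$, and use \eqref{eq:comm} with $\eta$ in
place of $\chi_{\ell_0}$. The first two integrals then add up to at least
$(c-C/\ell_0)e-Cz^2$. Fix $\ell_0$ so large that this coefficient is positive
and the Fourier transform of $\eta^2$ vanishes on $\mathcal U$. Since
$V-Z=P_{1-\cos\psi}V$, we may then replace $V$ by $Z$ in $\Theta$ and in the
last integral. As $z$ is bounded, we get $|\Theta|\le Cz$ and
$\partial_t\Theta\ge ce-Cz$. Therefore
\begin{equation}\label{eq:ez}
\int_{t-1}^te(y,s)\,ds\le C\Bigl(z(y,t)+z(y,t-1)+\int_{t-1}^tz(y,s)\,ds\Bigr).
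\end{equation}

Next use \eqref{eq:Pbeta} with $\beta=\sin^2\psi$. Write
$N=\sum_j\partial_j(u_jV)$ and move the derivative onto the kernel. Since $u$
is bounded, each of $V_c$, $\nabla V_c$, $\partial_tV_c$ and
$\partial_t\nabla V_c$ is at most $Ce(y,t)^{1/2}$ at the point $(y,x_3,t)$.
Hence $F(y,t)^2\le C\int_{t-1}^te(y,s)\,ds$.

Splitting into $|y|\ge|x'|/2$ and $|y|\le|x'|/2$, one checks that
\[
\int_{\R^2}\chi_R(y)^2\eta_0((x'-y)/\ell_0)^2dy\le C\chi_R(x')^2 .
\]
So $\|z\|_R\le C\|Z\|_R$, and \eqref{eq:ez} gives $\|F^2\|_R\le C\|Z\|_R$.
Finally $|V|^2+|N|\le C(F^2+|V_s|+|\nabla V_s|)$, because $u$, $V_s$ and $F$
are bounded. The first assertion follows from \eqref{eq:basic}, and the second
from the Cauchy--Schwarz inequality. \qed

\begin{lemma}\label{lm:crit}
For $\kappa\le\kappa_*$ and $R\ge K_*$,
\begin{equation}\label{eq:crit}
\kappa|V(0)|_R^2+\|\nabla Z\|_R^2\le C(\kappa+R^{-2})\|V\|_R^2+C\pi_R(q)^2 .
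\end{equation}
Moreover, with $\gamma=\delta/4$ and $V_*=\sup_{x_3}|V|$,
\begin{equation}\label{eq:decay}
|V_*(t)|_R+|F(t)|_R\le CR^{-\gamma}\qquad\text{for }t\le0,\ R\ge1 .
\end{equation}
\end{lemma}

\pf By \eqref{eq:Pbeta}, $\partial_tW+\Gamma*W=-AN$. Here $\Gamma$ is an even
scalar Schwartz kernel whose symbol is nonnegative and equals $\mu$ on the
support of $\psi$. With $\chi=\chi_R$, symmetrization gives
\begin{multline*}
\int_\Omega\chi^2mW\cdot(\Gamma*W)=\int_\Omega m\chi W\cdot\Gamma*(\chi W)\\
+\frac12\int_0^1\!\!\iint\Gamma(x'-y)\bigl(\chi(x')-\chi(y)\bigr)^2
mW(x',x_3)\cdot W(y,x_3)\,dx'dy\,dx_3 .
\end{multline*}
The first term is nonnegative. By \eqref{eq:weight} the second is at least
$-CR^{-2}\|\chi W\|_{L^2}^2$. Testing with $e^{2\kappa t}\chi^2mW$ therefore
yields
\begin{equation}\label{eq:EW}
c\kappa|W(0)|_R^2\le C(\kappa+R^{-2})\|V\|_R^2-\langle AN,AV\rangle_R .
\end{equation}
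We add this to \eqref{eq:E} for $(Z,q,BN)$. Since $A$ and $B$ are symmetric
and $A^2+B^2=I$, estimate \eqref{eq:comm} gives
\[
\bigl|\langle AN,AV\rangle_R+\langle BN,BV\rangle_R-\langle N,V\rangle_R\bigr|
\le CR^{-1}\|N\|_R\|V\|_R .
\]
By \eqref{eq:transport} and Lemma \ref{lm:damp}, the sum of the two nonlinear
terms is thus bounded by $CR^{-1}\|\nabla Z\|_R\|V\|_R$. Young's inequality
and $V=AW+BZ$ give \eqref{eq:crit}.

For large $R$, take $\kappa=R^{-\delta}$. By Lemma \ref{lm:damp} and
\eqref{eq:basic}, the right side of \eqref{eq:crit} is at most
$C\kappa\|\nabla Z\|_R+C\kappa^2$. Hence $|V(0)|_R^2\le CR^{-\delta}$, which
is trivial for bounded $R$. Lemma \ref{lm:pressure}, applied to $V$ with
$\kappa=1$, gives $|\nabla V(0)|_R\le C$. By time translation both bounds hold
for all $t\le0$. Now \eqref{eq:decay} follows from
$V_*^2\le2|V|_\perp|\nabla V|_\perp$ and $|F|_R\le C|V|_R$. \qed

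\medskip

It remains to estimate the pressure in \eqref{eq:crit}. Counting powers of the
amplitude only makes $\pi_R(q)$ comparable to $\|\nabla Z\|_R$, which is not
enough. The gain comes from a cancellation in the horizontal part
$N'=u\cdot\nabla u'$ of the nonlinear term.

\begin{lemma}\label{lm:null}
Let $K,\ell\ge1$, $r=K\ell$ and $0<\kappa\le1$. Then
\[
\|T_\ell N'\|_r\le C_Kr^{-\gamma}\bigl([\nabla Z]_r+r^{-1}[V]_r\bigr).
\]
\end{lemma}

\pf Let $a(x',t)$ be obtained from $V$ by the multiplier
$Y\mapsto\sin\psi(\xi)\int_0^1mY\cdot\overline{\Phi_\xi}$, and let
$\tilde w_\xi=\sin\psi(\xi)\,w_\xi$. Then $u_{c,3}$ and $u_c'$ are obtained
from $a$ by the symbols $\tilde w_\xi$ and
$i\xi|\xi|^{-2}\partial_3\tilde w_\xi$. So $u_{c,3}u_c'$ is a bilinear
multiplier applied to $(a,a)$, with symmetrized symbol
\[
s(\xi,\omega,x_3)=\frac i2\Bigl(\frac{\omega}{|\omega|^2}\,
\tilde w_\xi\,\partial_3\tilde w_\omega
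+\frac{\xi}{|\xi|^2}\,\tilde w_\omega\,\partial_3\tilde w_\xi\Bigr).
\]
This is smooth and compactly supported. It vanishes for $\omega=-\xi$, because
$\tilde w$ is radial. Hence $s=\sum_{j=1}^2(\xi_j+\omega_j)s_j$ with smooth,
compactly supported $s_j$, and these symbols have Schwartz kernels. It follows
that
\[
u_c\cdot\nabla u_c'=\dv'(u_c'\otimes u_c')+\partial_3(u_{c,3}u_c')
=\dv'\mathcal T,\qquad|\mathcal T|\le\Gamma_1*|V|_\perp^2,
\]
where $\Gamma_1\ge0$ is a kernel of size $1$. The rest of $N'$ is
$u_s\cdot\nabla u_c'+u\cdot\nabla u_s'$, and its $L^2(0,1)$ norm is at most
$C(F+V_*)|\nabla V_s|_\perp$.

Let $\rho=r+|x'|$. The convolution of kernels of sizes $\ell$ and $1$ has size
$\ell$. So Lemma \ref{lm:conv}(b), \eqref{eq:basic} and \eqref{eq:decay} give
\[
|T_\ell N'|_\perp(x',t)\le C(\rho/\ell)^2r^{-\gamma}
\bigl(\ell^{-1}|V(t)|_\rho+|\nabla Z(t)|_\rho\bigr).
\]
Square, integrate in $t$, and use $r^{-2}\int\chi_r^2(\rho/r)^4dx'\le C$. \qed

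\begin{lemma}\label{lm:pi}
For each sufficiently large $K$, all $R\ge K^2$ and all $\kappa\le\kappa_*$,
\[
\pi_R(q)\le\bigl(CK^{-1}+C_KR^{-\gamma}\bigr)[\nabla Z]_R+C_KR^{-1}[V]_R .
\]
\end{lemma}

\pf Let $L=R/K\ge K$. Lemmas \ref{lm:pressure} and \ref{lm:damp} give
\begin{equation}\label{eq:qhigh}
\pi_R(q-S_L\bar q)\le CK^{-1}\bigl(\|\nabla Z\|_R+\pi_R(q)\bigr).
\end{equation}
For $j\ge0$ let $\ell=2^jL$ and $r=2^jR$. If $K$ is large, the symbol of
$T_\ell$ vanishes on $\mathcal U$, so $T_\ell V=T_\ell Z$ and
$T_\ell p=T_\ell q$. Define the hydrostatic pressure
\[
h=\int_0^{x_3}T_\ell(\lambda\theta-N_3)\,dx_3 .
\]
By Lemma \ref{lm:damp}, $\|h\|_r+\ell\|\nabla'h\|_r\le C\|\nabla Z\|_r$. The
field $(T_\ell u,0)$ solves \eqref{eq:lin} with $\lambda=0$, with pressure
$T_\ell q-h$ and with $G=(T_\ell N'+\nabla'h,0,0)$. This pressure is
annihilated by $S_{4\ell}$. For $K\ge4K_*$, estimate \eqref{eq:H} therefore
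gives
\[
\|T_\ell q\|_r\le C\ell\|T_\ell N'\|_r+C\|\nabla Z\|_r .
\]
The operators $S_{\ell/2}$ and $r\nabla'S_{\ell/2}$ have kernels of size $r$,
with constants depending on $K$. So Lemmas \ref{lm:conv}(c) and \ref{lm:null}
give
\[
\pi_R(T_\ell\bar q)\le C_Kr^{-1}\|T_\ell q\|_r
\le C_K\bigl(r^{-\gamma}[\nabla Z]_R+r^{-1}[V]_R\bigr).
\]
Also $\pi_R(S_\ell\bar q)\le C\ell^{-1}\|q\|_\ell\to0$ as $\ell\to\infty$, by
\eqref{eq:basic}. Summing over $j$, we get
\[
\pi_R(S_L\bar q)\le C_K\bigl(R^{-\gamma}[\nabla Z]_R+R^{-1}[V]_R\bigr).
\]
Add \eqref{eq:qhigh} and absorb the term $CK^{-1}\pi_R(q)$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th:main}(ii)}: From now on the time
weight is tied to the length scale: for each large $R$ we take
$\kappa=R^{-2}$ in all norms. Apply \eqref{eq:crit} and Lemma \ref{lm:pi} at
every scale $r\ge R$, and take the supremum. This gives
\[
[\nabla Z]_R\le\bigl(CK^{-1}+C_KR^{-\gamma}\bigr)[\nabla Z]_R+C_KR^{-1}[V]_R .
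\]
The left side is finite by \eqref{eq:crude}. Fixing $K$ large, we conclude
that
\begin{equation}\label{eq:key}
[\nabla Z]_R\le CR^{-1}[V]_R\qquad\text{for all large }R .
\end{equation}
By Lemma \ref{lm:damp}, $[V]_R^2\le C[\nabla Z]_R$, and so $[V]_R\le CR^{-1}$.
Using Lemma \ref{lm:damp} and \eqref{eq:key} once more,
\begin{equation}\label{eq:final}
\int_{-\infty}^0\int_\Omega e^{2t/R^2}\chi_R^2|V|^4dxdt
=R^4\bigl\||V|^2\bigr\|_R^2\le CR^2[V]_R^2\le C .
\end{equation}
Letting $R\to\infty$ shows that $|V|^2\in L^2(\Omega\times(-\infty,0))$.

Given $\varepsilon>0$, we can now write $|V|^2=g_1+g_2$ with $g_1\in L^1$ and
$\|g_2\|_{L^2}\le\varepsilon$. The $L^2$ norm of $e^{2t/R^2}\chi_r^2$ is a
constant times $rR$. So for $r\ge R$,
\[
R^2\|V\|_r^2\le r^{-2}\bigl(\|g_1\|_{L^1}+C\varepsilon rR\bigr)
\le R^{-2}\|g_1\|_{L^1}+C\varepsilon .
\]
Hence $R^2[V]_R^2\to0$ as $R\to\infty$, and \eqref{eq:final} gives $V=0$. \qed

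\section{The case $\lambda>\lambda_c$, and stability}

\noindent\textbf{Proof of Theorem \ref{th:main}(iii)}: For some $\xi=(k,0)$
with $k>0$, the form $D_\xi$ is negative at a vector with $\dv_\xi Y=0$ and
$Y_2=0$. We work with fields that are independent of $x_2$, have $u_2=0$, and
are $2\pi/k$-periodic in $x_1$, as is the pressure. Then \eqref{eq:B} reads
$\partial_tV+\mathcal AV=-\mathbb PN$, where $\mathbb P$ is the Leray
projection on the velocity part. The operator $\mathcal A$ is self-adjoint for
$\int mY\cdot\tilde Y$ and has compact resolvent. Its lowest eigenvalue $-\nu$
is negative. Let $\Psi$ be a corresponding eigenfunction.

Let $X$ be the domain of $(\mathcal A+\nu+1)^{3/4}$. On the two-dimensional
period cell, $X\subset H^{3/2}\subset L^\infty\cap H^1$. So the nonlinearity
is a bounded bilinear map $X\times X\to L^2$. Moreover
$\|e^{-t\mathcal A}\|_{L^2\to X}\le C(1+t^{-3/4})e^{\nu t}$. Consider
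\[
Y(t)=-\int_{-\infty}^te^{-(t-s)\mathcal A}\,\mathbb P(u\cdot\nabla V)(s)\,ds,
\qquad V=e^{\nu t}\Psi+Y .
\]
For $t_0$ sufficiently negative, the right side is a contraction on a fixed
large ball for the norm $\sup_{t\le t_0}e^{-2\nu t}\|Y(t)\|_X$. After a time
shift we obtain a bounded ancient solution with $V\ne0$.

By $L^2$ maximal regularity for the Stokes system, $\nabla p$ is bounded in
$L^2$ over the cell times any unit time interval. We normalize $p$ to have
mean zero on the cell. Periodicity then gives $\Pi(R)=O(R^{-1})$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{co:stab}}: Let $t_j\to\infty$, and
consider the translates $(V,p)(\cdot,t_j+\cdot)$. By \eqref{eq:crude} and the
equations, on each $\Omega_R\times(-T,0)$ the fields are bounded in
$L^2_tH^1$, their time derivatives in $L^2_tH^{-1}$, and the pressures in
$L^2$. By the Aubin--Lions lemma, a subsequence of the fields converges
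strongly in $L^2$ on each such set. The limit is a bounded ancient solution
with $\Pi(R)\le CR^{-\delta}$, so it vanishes by Theorem \ref{th:main}.

The local energy identity, with a cutoff vanishing for $t\le t_j-1$, bounds
$\|V(t_j)\|_{L^2(\Omega_R)}^2$ by a constant, independent of $j$, times
$\|V\|_{L^2(\Omega_{2R}\times(t_j-1,t_j))}$. This tends to zero along the
subsequence. Since the sequence $t_j$ was arbitrary, the proof is complete.
\qed

\end{document}
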